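\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, a4}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\dv}{div}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Ab}{\overline{A}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\title{\textbf{N\'eron's pairing \\ and a maximum principle}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

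\maketitle

\begin{abstract}
Let $K$ be a complete discretely valued field whose residue field is algebraically closed. P\'epin proved that N\'eron's pairing on a projective smooth variety over $K$ is given by intersection multiplicities on a semi-factorial model. From this he deduced a translation of Grothendieck's duality for N\'eron models in terms of $\tau$-equivalence on their compactifications.

We give short proofs of both results. The first comes from an elementary maximum principle for metrized line bundles, and works on any proper flat model. The second follows by taking traces in an extension of the abelian variety by $\bbG_m$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $K$ be a field which is complete for a discrete valuation, let $R$ be its ring of integers, and assume that the residue field $k$ is algebraically closed. On a projective smooth variety $X_K$ over $K$, N\'eron \cite{N} defined a symbol $\langle c_K,D_K\rangle$, where $c_K$ is a $0$-cycle of degree zero and $D_K$ is a divisor algebraically equivalent to zero which avoids $c_K$. Its construction involves a limit, and one wants to compute it by intersection theory over $R$. N\'eron did so for rational points of abelian varieties, and Gross \cite{G} and Hriljac \cite{H} did so for curves. The general answer is P\'epin's theorem (\cite{P2} 2.3): if $X/R$ is a proper flat normal semi-factorial model of $X_K$, and $\Delta$ is a divisor on $X$ which is $\tau$-equivalent to zero and extends a nonzero multiple $nD_K$, then
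$$\langle c_K,D_K\rangle=\frac1n(\overline{c_K}.\Delta).$$

The proof in \cite{P2} constructs the right-hand side on all varieties at once, and then checks the axioms which characterize N\'eron's symbol. It relies on two results of \cite{P1}: every model is dominated by a semi-factorial one, and the Picard functor of such a model computes the N\'eron model of the Picard variety. It also uses a theorem of Raynaud on vertical divisors (\cite{R} 6.4.1). The flat metrics of Yuan and Zhang \cite{YZ} offer another route. There one restricts to curves, passes to their Jacobians to see that canonical metrics are flat, and applies the local Hodge index theorem; see \cite{C} Lemma 2.7.

In section \ref{s2}, we prove the formula on the given model, which need not be normal or semi-factorial (Theorem \ref{main}). Each side of the formula comes from a metric on $M=\cO(nD_K)$, and the two metrics share a property: after a fixed twist, all the powers of $M$ have sections which nearly reach their maximum at any prescribed point. For N\'eron's metric, such sections are obtained by translation on the Albanese variety. For the metric of the model, they are provided by Serre's vanishing theorem. Linear algebra then shows that two metrics with this property are proportional. No curve, N\'eron model, Hodge index theorem or axiomatic characterization enters this comparison. We also prove directly that $\Delta$ exists when $X$ is semi-factorial.

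In section \ref{s3}, we recover the description of Grothendieck's duality given in \cite{P2} 3.4 and 3.9 (Theorem \ref{obstr} and Corollary \ref{dual}). Like P\'epin, we start from a theorem of Bosch and Lorenzini on rational points, and we test the components of the special fiber on nonrational points. In \cite{P2}, the passage between the two kinds of points uses Hilbert schemes, translation of divisors by $0$-cycles, a carefully placed Poincar\'e divisor and N\'eron's reciprocity law. Here it is a trace computation in one algebraic group (Lemma \ref{trace}).

Several ingredients are borrowed. The condition on sections is modelled on Zhang's semiample metrics (\cite{Z} \S3), and on the description of $\tau$-equivalence by boundedness of powers (\cite{SGA6} XIII 4.6). Absorbing an element of $\Pic^0$ into a translation is a classical device in the theory of heights. The interpretation of N\'eron functions as homomorphisms on extensions by $\bbG_m$ is also classical (\cite{La} Chapter 11 \S6, \cite{MT}).

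\section{N\'eron functions and intersection multiplicities}\label{s2}

Let $\pi$ be a uniformizer of $R$ and let $\Kb$ be an algebraic closure of $K$. Let $v$ be the valuation of $\Kb$ with $v(\pi)=1$, let $\overline R$ be its ring, and set $|\cdot|=\exp(-v(\cdot))$. \emph{Varieties} are geometrically integral and \emph{divisors} are Cartier divisors. We write $1_D$ for the canonical rational section of $\cO(D)$. A \emph{model} of a proper variety $X_K$ is a proper flat $R$-scheme with generic fiber $X_K$; it is an integral scheme.

A line bundle, or a divisor, on a proper scheme over a field is \emph{algebraically equivalent to zero} if its class lies in the identity component of the Picard scheme. It is \emph{$\tau$-equivalent to zero} if a nonzero multiple of its class does. On a model, these conditions are imposed on both fibers.

\subsection{The two pairings}

A \emph{metric} on a line bundle $M$ over a variety $V$ is the choice of a norm on the $\Kb$-line $M(x)$ for every $x\in V(\Kb)$. No continuity is required. Metrics can be tensored, inverted and pulled back. Two metrized line bundles are \emph{similar} if some isomorphism between them multiplies all norms by the same constant.

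If $c_K$ is a $0$-cycle on $X_K$ with base change $\sum m_x[x]$ to $\Kb$, and $f$ is a real function defined at the points $x$, we put $f(c_K)=\sum m_xf(x)$.

\paragraph{N\'eron functions.}
We recall their construction, in the language of metrics (\cite{La} Chapter 11 \S\S1--3, \cite{BG} 9.5). Every line bundle on an abelian variety over $\Kb$ has a \emph{canonical metric}, defined up to a constant factor, with the following properties.
\begin{itemize}
\item[(N1)] Up to constant factors, canonical metrics are compatible with isomorphisms, tensor products, and pull-back by homomorphisms and translations. They are invariant under $\mathrm{Aut}(\Kb/K)$ when the variety and the bundle are defined over $K$.
\item[(N2)] If $s_0,\dots,s_r$ is a basis of sections of a very ample line bundle, then $\log\max_i\|s_i\|$ is a bounded function.
\end{itemize}
Let $X_K$ be a projective smooth variety and let $D_K$ be algebraically equivalent to zero. Over $\Kb$, the bundle $\cO(D_K)$ is the pull-back of an element of $\Pic^0(B)$ by an Albanese morphism $X_{\Kb}\to B$. The pull-back of the canonical metric is \emph{N\'eron's metric} on $\cO(D_K)$, and $\lambda_{D_K}=-\log\|1_{D_K}\|$ is the \emph{N\'eron function} of $D_K$. It is defined up to an additive constant. If $D_K$ is only $\tau$-equivalent to zero, one takes $\lambda_{D_K}=\lambda_{nD_K}/n$ for a suitable $n$. For $c_K$ of degree zero avoiding $D_K$, N\'eron's pairing is
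\begin{equation}\label{ner}
\langle c_K,D_K\rangle=\lambda_{D_K}(c_K).
\end{equation}

\paragraph{Model metrics.}
Let $X$ be a model of a proper variety $X_K$. A point $x\in X_K(\Kb)$ extends to $\tilde x:\Spec\overline R\to X$, and the image of the closed point is the \emph{specialization} of $x$. For a line bundle $\cL$ on $X$, the \emph{model metric} on $\cL_K$ gives norm $1$ to the generators of $\tilde x^*\cL$. Its formation commutes with tensor products and pull-backs. For a divisor $\Delta$ on $X$ and $x\notin\Supp\Delta_K$, set
$$i_\Delta(x)=-\log\|1_\Delta(x)\|=v(g(x)),$$
where $g$ is a local equation of $\Delta$ at the specialization of $x$. If $c_K$ avoids $\Delta_K$ and has closure $\overline{c_K}$ in $X$, then
\begin{equation}\label{int}
(\overline{c_K}.\Delta)=i_\Delta(c_K).
\end{equation}
To see this, we may assume that $c_K$ is a closed point. Then $\overline{c_K}=\Spec S$, where $S$ is a local domain, finite and free over $R$, with residue field $k$. The left-hand side is by definition $\length_S(S/a)-\length_S(S/b)$, where $a,b\in S$ and $a/b$ is the restriction of $g$. It remains to note that
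$$\length_S(S/a)=\length_R(S/a)=v(N_{S/R}(a))=\sum m_x\,v(a(x)).$$

\medskip

A \emph{$\tau$-extension} of a divisor $D_K$ is a triple $(X,n,\Delta)$, where $X$ is a model of $X_K$, $n$ is a nonzero integer, and $\Delta$ is a divisor on $X$, $\tau$-equivalent to zero, with $\Delta_K=nD_K$. The model $X$ is \emph{semi-factorial} if $\Pic(X)\to\Pic(X_K)$ is onto.

\begin{Th}\label{main}
Let $X_K$ be a proper variety over $K$, and let $D_K$ be a divisor on $X_K$ which is $\tau$-equivalent to zero. For a $\tau$-extension $(X,n,\Delta)$ of $D_K$, and a $0$-cycle $c_K$ of degree zero avoiding $D_K$, put $[c_K,D_K]=\frac1n(\overline{c_K}.\Delta)$.
\begin{enumerate}
\item Up to an additive constant, the function $i_\Delta/n$ is independent of the $\tau$-extension. Hence $[c_K,D_K]$ is independent of it.
\item If $X_K$ is projective and smooth, then $i_\Delta/n$ is a N\'eron function of $D_K$. Hence $$[c_K,D_K]=\langle c_K,D_K\rangle.$$
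\item If $X_K$ is geometrically normal, then $D_K$ has a $\tau$-extension on every semi-factorial model of $X_K$.
\end{enumerate}
\end{Th}

The pairing of \cite{P2} is $[\ ,\ ]$ computed on a normal semi-factorial model, where it is visibly bilinear. Such a model exists for every proper geometrically normal variety (\cite{P1} 2.6), so that $[\ ,\ ]$ extends N\'eron's pairing to all these varieties. This existence result is presupposed by the definition in \cite{P2}; it plays no role in the proofs below.

\subsection{A maximum principle}

\begin{Def}
Let $V$ be a proper variety over $\Kb$ and let $C\geq1$. A metrized line bundle on $V$ \emph{has $C$-peaks} if, for every $x\in V(\Kb)$, it has a global section $s$ such that
$$s(x)\neq0\qquad\text{and}\qquad\|s(y)\|\leq C\|s(x)\|\quad\text{for all }y\in V(\Kb).$$
A metrized line bundle $M$ is \emph{tame} if there are a metrized line bundle $H$ and a constant $C$ such that $H\otimes M^{m}$ has $C$-peaks for every $m\in\bbZ$.
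\end{Def}

Having $C$-peaks is preserved by similarity and by pull-back. If two bundles have $C$-peaks and $C'$-peaks, then their tensor product has $CC'$-peaks, as one sees by multiplying sections. So \emph{tameness is preserved by pull-backs, tensor products and inverses}.

\begin{Lem}\label{max}
For a tame metric on $\cO_V$, the function $u=\log\|1\|$ is constant. Consequently, two tame metrics on the same line bundle differ by a constant factor.
\end{Lem}

\begin{proof}
Suppose that a real number $t$ lies strictly between two values of $u$. Since $V$ is irreducible, one of the sets $\{u\geq t\}$ and $\{u\leq t\}$ is Zariski dense. Inverting the metric and changing the sign of $t$ if necessary, we may assume that $\Sigma=\{u\geq t\}$ is dense. Fix a point $x$ with $u(x)<t$.

Let $H$ and $C$ be as in the definition; the norms below are those of $H$. A section of $H$ which vanishes on $\Sigma$ is zero. So the evaluations at points of $\Sigma$ span the dual of the finite-dimensional space $\Gamma(V,H)$. Expressing evaluation at $x$ in terms of them, we find $y_1,\dots,y_r\in\Sigma$ and a constant $C'$ such that
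$$\|s(x)\|\leq C'\max_i\|s(y_i)\|\qquad\text{for all }s\in\Gamma(V,H).$$
For each $m>0$, tameness gives $s\in\Gamma(V,H)$ with $s(x)\neq0$ and
$$\|s(y_i)\|\,e^{mu(y_i)}\leq C\|s(x)\|\,e^{mu(x)}\qquad\text{for all }i.$$
Together these give $1\leq CC'e^{m(u(x)-t)}$, which is false for large $m$. The second assertion follows by applying the first to the quotient of the two metrics.
\end{proof}

\subsection{Comparison of the two pairings}

\begin{Lem}\label{can}
N\'eron's metrics are tame.
\end{Lem}

\begin{proof}
By pull-back, it suffices to treat $M\in\Pic^0(B)$ with its canonical metric, where $B$ is an abelian variety over $\Kb$. Let $H$ be a very ample line bundle on $B$, with its canonical metric. By (N2), it has $C$-peaks for some $C$: at a given point, take the $s_i$ of largest norm. Every element of $\Pic^0(B)$ has the form $t_b^*H\otimes H^{-1}$ for some translation $t_b$ (\cite{M} \S8, Theorem 1). So $H\otimes M^m$ is isomorphic to a translate of $H$, and is similar to it by (N1). Therefore it has $C$-peaks, with the same $C$.
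\end{proof}

\begin{Lem}\label{mod}
Let $X$ be a projective model of a variety, and let $\cL$ be a line bundle on $X$ such that $\cL_k$ is algebraically equivalent to zero. Then the model metric of $\cL$ is tame.
\end{Lem}

\begin{proof}
Let $\cO(1)$ be ample on $X$. As $\Pic^0_{X_k/k}$ is of finite type, all the powers of $\cL_k$ are fibers of a single line bundle on $X_k\times T$, for some $k$-scheme $T$ of finite type. Serre's theorems, applied over $T$, give an integer $r$ such that $\cL_k^m(r)$ is globally generated and has vanishing $H^1$ for all $m\in\bbZ$.

Put $\cF=\cL^m(r)$. The exact sequence $0\to\cF\xrightarrow{\pi}\cF\to\cF_k\to0$ and Nakayama's lemma give $H^1(X,\cF)=0$, so every section of $\cF_k$ lifts to $X$. Given $x\in X_K(\Kb)$, there is thus a section of $\cF$ which does not vanish at the specialization of $x$. Its norm is $1$ at $x$, and at most $1$ everywhere. So $\cO(r)\otimes\cL^m$ has $1$-peaks for all $m$.
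\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{ner}) and (\ref{int}), the assertions on pairings follow from those on functions. Multiplying $n$ and $\Delta$ by the same integer does not change $i_\Delta/n$. So in 1 and 2 we may assume that the divisors $\Delta$ are algebraically equivalent to zero.

\smallskip
\underline{Comparison with N\'eron functions.}
By Chow's lemma, there is a birational $R$-morphism $Y\to X$ with $Y$ integral and projective over $R$. Then $Y_K$ is a variety, $Y$ is a model of it, and $Y_K(\Kb)\to X_K(\Kb)$ is onto. By Lemmas \ref{can} and \ref{mod}, N\'eron's metric and the model metric on $\cO(\Delta_K)$ both pull back to tame metrics on $Y_{\Kb}$. By Lemma \ref{max}, they differ by a constant factor. Hence $i_\Delta-n\lambda_{D_K}$ is constant, which proves 2.

\smallskip
\underline{Independence of the $\tau$-extension.}
Given two $\tau$-extensions, on models $X$ and $X'$, we may assume that they have the same $n$. Apply Chow's lemma to the closure of the diagonal $X_K$ in $X\times_RX'$. We get a $Y$ as above which dominates both models. The two model metrics on $\cO(nD_K)$ become tame on $Y_{\Kb}$, and Lemma \ref{max} proves 1.

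\smallskip
\underline{Existence on a semi-factorial model $X$.}
The group $\Pic(X_k)/\Pic^0(X_k)$ is finitely generated (\cite{SGA6} XIII 5.1). Let $Q$ be its quotient by the image of the kernel of $\Pic(X)\to\Pic(X_K)$. Extending a line bundle to $X$ and restricting it to $X_k$ defines a homomorphism $\rho:\Pic(X_K)\to Q$.

As $X_K$ is geometrically normal, $P_K=\Pic^0_{X_K/K,\mathrm{red}}$ is an abelian variety (\cite{FGA} 3.2). As the Brauer group of $K$ is zero, $P_K(K)=\Pic^0(X_K)$. Let $P^0$ be the identity component of the N\'eron model of $P_K$, and let $\ell$ be a prime which is invertible in $k$. Multiplication by $\ell$ on $P^0$ is \'etale and surjective, so $P^0(R)$ is $\ell$-divisible by Hensel's lemma. Its image under $\rho$ is finitely generated and $\ell$-divisible, hence finite. Since $P^0(R)$ has finite index in $P_K(K)$, we get $\rho(\cO(nD_K))=0$ for some $n>0$. This means that $\cO(nD_K)$ has an extension $\cL$ with $\cL_k\in\Pic^0(X_k)$. Take for $\Delta$ the divisor of $1_{nD_K}$, viewed as a rational section of $\cL$. This proves 3.
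\end{proof}

\begin{Rem}
Assertion 3 is due to P\'epin (\cite{P1} 3.11), whose proof by the Picard functor also gives a value for $n$. Divisibility arguments like the one above are familiar in the theory of height pairings; for related results on regular models, see \cite{K} \S5.
\end{Rem}

\section{Grothendieck's pairing and $\tau$-equivalence}\label{s3}

\subsection{The duality statement}

Let $A_K$ and $A'_K$ be dual abelian varieties, with N\'eron models $A$ and $A'$ and component groups $\Phi_A$ and $\Phi_{A'}$. Grothendieck's duality statement (\cite{SGA7} IX 1.3) says that his pairing
$$\langle\ ,\ \rangle:\Phi_A\times\Phi_{A'}\to\bbQ/\bbZ$$
is perfect. We approach this pairing through the following result.

\begin{Th}[Bosch--Lorenzini, \cite{BL} 4.4]\label{BL}
Let $x\in A_K(K)$ specialize to $a\in\Phi_A$. Let $D_K$ be a divisor on $A_K$, algebraically equivalent to zero and avoiding $0$ and $x$, whose class in $A'_K(K)$ specializes to $a'\in\Phi_{A'}$. Then $\langle a,a'\rangle\equiv-\langle[x]-[0],D_K\rangle$ modulo $\bbZ$.
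\end{Th}

Let $\Ab$ be a normal model of $A_K$ which contains $A$ as an open subscheme, and such that $\Pic(\Ab)\to\Pic(A)$ is onto. Since $A$ is regular, $\Ab$ is semi-factorial. Following \cite{P2}, a \emph{$\bbQ$-divisor $\tau$-equivalent to zero} on $\Ab$ is a cycle of codimension one, \emph{with integer coefficients}, of which a nonzero multiple is a divisor $\tau$-equivalent to zero. Whether a divisor on $A_K$ extends to such a cycle depends only on its linear equivalence class. Let $G\subseteq A'_K(K)$ be the group of classes for which it does.

\begin{Th}\label{obstr}
A point of $A'_K(K)$ belongs to $G$ if and only if its specialization $a'\in\Phi_{A'}$ satisfies $\langle\ ,a'\rangle=0$. If $\Ab$ is locally factorial, restriction to the generic fiber is an isomorphism $\Pic^\tau_{\Ab/R}(R)\xrightarrow{\sim}G$.
\end{Th}

\begin{Cor}\label{dual}
One has $G=(A')^0(R)$ if and only if $\Phi_{A'}\to\Hom(\Phi_A,\bbQ/\bbZ)$ is injective. Thus the duality statement is equivalent to this equality, for $A_K$ and for its dual. When $\Ab$ is locally factorial, the equality says that $A'_K(K)=\Pic^0_{A_K/K}(K)$ induces a bijection
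$$(A')^0(R)\xrightarrow{\sim}\Pic^\tau_{\Ab/R}(R).$$
\end{Cor}

\subsection{Values at nonrational points}

\begin{Lem}\label{trace}
Let $D_K$ be a divisor on $A_K$, algebraically equivalent to zero and avoiding $0$, and let $\lambda$ be its N\'eron function with $\lambda(0)=0$. Assume that the class of $D_K$ specializes to an element $a'$ with $\langle\ ,a'\rangle=0$. Then
$$[L:K]\,\lambda(x)\in\bbZ$$
for every finite extension $L\subseteq\Kb$ of $K$ and every $x\in A_K(L)$ outside $\Supp D_K$.
\end{Lem}

\begin{proof}
Let $E$ be the complement of the zero section in the line bundle $M=\cO(D_K)$, and let $e_0=1_{D_K}(0)$. On $A_K\times A_K$ there is a unique isomorphism
$$p_1^*M\otimes p_2^*M\simeq(p_1+p_2)^*M$$
sending $e_0\otimes e_0$ to $e_0$. It makes $E$ a smooth commutative $K$-group with origin $e_0$, namely the extension of $A_K$ by $\bbG_m$ attached to $M$. Give $M$ the canonical metric with $\|e_0\|=1$, and put $\mu=-\log\|\cdot\|$, so that $\lambda=\mu\circ1_{D_K}$. By (N1), the isomorphism above multiplies norms by a constant, which is $1$ by evaluation at $e_0\otimes e_0$. So $\mu:E(\Kb)\to\bbR$ is a homomorphism. It is invariant under $\mathrm{Aut}(\Kb/K)$.

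First let $e\in E(K)$ lie over $y\in A_K(K)$. Choose a rational section $s$ of $M$, defined over $K$, which is regular and nonzero at $0$ and $y$. As $s(y)\in K^\times e$ and $s(0)\in K^\times e_0$, Theorem \ref{BL} gives
$$\mu(e)\equiv\mu(s(y))-\mu(s(0))=\langle[y]-[0],\dv s\rangle\equiv0\pmod\bbZ.$$

Now let $e\in E(L)$. Let $L_0$ be the separable closure of $K$ in $L$, and let $q=[L:L_0]$. Then $[q]e\in E(L_0)$. Indeed, if $q>1$, multiplication by $q$ factors over $K$ through the relative Frobenius $E\to E^{(q)}$ (\cite{SGA3} VII$_{\mathrm A}$ 4.3), and $L^q\subseteq L_0$. The sum $e'$ of the images of $[q]e$ under the $K$-embeddings $L_0\to\Kb$ therefore belongs to $E(K)$. Hence $[L:K]\,\mu(e)=\mu(e')\in\bbZ$. Take $e=1_{D_K}(x)$.
\end{proof}

The next lemma is the standard construction of a transversal point (\cite{R} 7.1.2), which serves the same purpose in \cite{P2} 3.6.

\begin{Lem}\label{transv}
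Let $\Delta$ be a divisor on a normal model $X$. Let $\Gamma$ be a reduced irreducible component of $X_k$, with multiplicity $d$ in $X_k$ and $m$ in $\Delta$. There are an extension $L/K$ of degree $d$ and a point $x\in X_K(L)$ outside $\Supp\Delta_K$ such that $i_\Delta(x)=m/d$.
\end{Lem}

\begin{proof}
Since $X$ is normal, $\Gamma$ is defined by one equation $t$ near its generic point. At a general closed point $z$ of $\Gamma$, the scheme $\Gamma$ is regular, $t^m$ is an equation of $\Delta$, and $\pi$ is a unit times $t^d$. So $\cO_{X,z}$ is regular, with a regular system of parameters of the form $(t,y_1,\dots,y_g)$. The completion of $\cO_{X,z}/(y_1,\dots,y_g)$ is a discrete valuation ring with uniformizer $t$ and residue field $k$. As $R$ is complete, this ring is free of rank $d$ over $R$. Its fraction field $L$ gives a point $x\in X_K(L)$ which specializes to $z$ and satisfies $v(t(x))=1/d$.
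\end{proof}

\subsection{Extending divisors to the compactification}

\begin{proof}[Proof of Theorem \ref{obstr}]
Represent the given point by a divisor $D_K$ avoiding $0$, and let $\lambda$ be its N\'eron function with $\lambda(0)=0$.

Suppose that $\langle\ ,a'\rangle=0$. By Theorem \ref{main}, $D_K$ has a $\tau$-extension $(\Ab,n,\Delta)$. Subtracting from $\Delta$ an integer multiple of $\dv\pi$, we arrange that $i_\Delta(0)=0$. Then $i_\Delta=n\lambda$, by the same theorem. Let $\Gamma$ be a component of $\Ab_k$, and let $d$, $m$, $x$ be as in Lemma \ref{transv}. By Lemma \ref{trace},
$$m/n=d\,\lambda(x)\in\bbZ.$$
So the cycle $\Delta/n$, which extends $D_K$, has integer coefficients. Hence the class of $D_K$ is in $G$.

Conversely, suppose that $D_K$ has a $\tau$-extension $(\Ab,n,\Delta)$ such that $\Delta/n$ has integer coefficients. Then $\Delta/n$ is a divisor on the regular scheme $A$. All points of $A_K(K)$ specialize into $A$, so $i_\Delta/n$ takes integer values at those outside $\Supp D_K$. By Theorem \ref{main}, $\langle[x]-[0],D_K\rangle\in\bbZ$ for each such point $x$. Every $a\in\Phi_A$ is the specialization of one of them: lift a $k$-point of the component $a$ which is not in the closure of $\Supp D_K$. Theorem \ref{BL} now gives $\langle\ ,a'\rangle=0$.

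Finally, let $\Ab$ be locally factorial. We have $\Pic_{\Ab/R}(R)=\Pic(\Ab)$ (\cite{BLR} 8.1/4) and $\Pic^\tau(A_K)=\Pic^0(A_K)$. Every cycle of codimension one on $\Ab$ is a divisor, so restriction maps $\Pic^\tau_{\Ab/R}(R)$ onto $G$. An element of the kernel is represented by a divisor $\Delta$, $\tau$-equivalent to zero, with $\Delta_K=0$. By Theorem \ref{main}, $i_\Delta$ is constant, equal to the integer $j=i_\Delta(0)$. Lemma \ref{transv} then shows that $\Delta=\dv(\pi^j)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dual}]
The specialization map $A'_K(K)\to\Phi_{A'}$ is onto, with kernel $(A')^0(R)$. So the first and last assertions follow from Theorem \ref{obstr}. By biduality, exchanging $A_K$ and $A'_K$ exchanges the two kernels of Grothendieck's pairing. The second assertion follows, since a pairing of finite abelian groups into $\bbQ/\bbZ$ is perfect exactly when both of its kernels vanish.
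\end{proof}

\begin{Rem}
As in \cite{P2}, the passage from one kernel to perfectness goes through biduality, and this is why the dual variety appears in Corollary \ref{dual}. To deduce perfectness from the equality for $A_K$ alone, one needs to know that $\Phi_A$ and $\Phi_{A'}$ have the same order. This is now known, because Suzuki \cite{S} has completed the proof of the duality statement. His theorem was not used above. Combined with Corollary \ref{dual}, it shows that $G=(A')^0(R)$ for every $A_K$ and every $\Ab$.
\end{Rem}

{\small
\begin{thebibliography}{SGA 7}
\bibitem[BG]{BG} E. Bombieri, W. Gubler, \emph{Heights in Diophantine Geometry}, Cambridge University Press, 2006.
\bibitem[BL]{BL} S. Bosch, D. Lorenzini, \emph{Grothendieck's pairing on component groups of Jacobians}, Invent. Math. \textbf{148} (2002), 353--396.
\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert, M. Raynaud, \emph{N\'eron Models}, Springer, 1990.
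\bibitem[C]{C} A. Carney, \emph{The arithmetic Hodge Index Theorem and rigidity of dynamical systems over function fields}, arXiv:1810.06342.
\bibitem[FGA]{FGA} A. Grothendieck, \emph{Les sch\'emas de Picard: propri\'et\'es g\'en\'erales}, S\'eminaire Bourbaki, expos\'e 236 (1962).
\bibitem[G]{G} B. Gross, \emph{Local heights on curves}, in \emph{Arithmetic Geometry}, Springer, 1986.
\bibitem[H]{H} P. Hriljac, \emph{Heights and Arakelov's intersection theory}, Amer. J. Math. \textbf{107} (1985), 23--38.
\bibitem[K]{K} B. Kahn, \emph{Refined height pairing}, with an appendix by Q. Liu, Algebra Number Theory \textbf{18} (2024), no. 6.
\bibitem[La]{La} S. Lang, \emph{Fundamentals of Diophantine Geometry}, Springer, 1983.
\bibitem[M]{M} D. Mumford, \emph{Abelian Varieties}, Oxford University Press, 1970.
\bibitem[MT]{MT} B. Mazur, J. Tate, \emph{Canonical height pairings via biextensions}, Progr. Math. \textbf{35}, Birkh\"auser, 1983, 195--237.
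\bibitem[N]{N} A. N\'eron, \emph{Quasi-fonctions et hauteurs sur les vari\'et\'es ab\'eliennes}, Ann. of Math. \textbf{82} (1965), 249--331.
\bibitem[P1]{P1} C. P\'epin, \emph{Mod\`eles semi-factoriels et mod\`eles de N\'eron}, Math. Ann. \textbf{355} (2013), 147--185. Numbering as in arXiv:1103.0565v1.
\bibitem[P2]{P2} C. P\'epin, \emph{N\'eron's pairing and relative algebraic equivalence}, Algebra Number Theory \textbf{6} (2012), 1315--1348. Statements and numbering as in arXiv:1103.0570 (March 2011).
\bibitem[R]{R} M. Raynaud, \emph{Sp\'ecialisation du foncteur de Picard}, Publ. Math. IH\'ES \textbf{38} (1970), 27--76.
\bibitem[S]{S} T. Suzuki, \emph{Grothendieck's pairing on N\'eron component groups: Galois descent from the semistable case}, Kyoto J. Math. \textbf{60} (2020); arXiv:1410.3046.
\bibitem[SGA 3]{SGA3} M. Demazure, A. Grothendieck et al., \emph{Sch\'emas en groupes I}, Lecture Notes in Math. \textbf{151}, Springer, 1970.
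\bibitem[SGA 6]{SGA6} P. Berthelot, A. Grothendieck, L. Illusie et al., \emph{Th\'eorie des intersections et th\'eor\`eme de Riemann--Roch}, Lecture Notes in Math. \textbf{225}, Springer, 1971 (expos\'e XIII by S. Kleiman).
\bibitem[SGA 7]{SGA7} A. Grothendieck et al., \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. \textbf{288}, Springer, 1972.
\bibitem[YZ]{YZ} X. Yuan, S.-W. Zhang, \emph{The arithmetic Hodge index theorem for adelic line bundles}, Math. Ann. \textbf{367} (2017), 1123--1171.
\bibitem[Z]{Z} S.-W. Zhang, \emph{Positive line bundles on arithmetic varieties}, J. Amer. Math. Soc. \textbf{8} (1995), 187--221.
\end{thebibliography}
}
\end{document}
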